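# Basis shape loci and random representable matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Up to row operations and column scaling, an $r\times n$ matrix has $d=(r-1)(n-r-1)$ parameters. Take $r=\lfloor n/2\rfloor$ or $\lceil n/2\rceil$. We show that for almost every choice of $d$ or fewer maximal minors, some matrix of algebraic numbers makes those minors vanish and no others. This settles all three parts of a conjecture of Nelson. Almost all matroids of rank $r$ with $d-1$ nonbases are representable, as he predicted. His description of the typical representable matroid is false, and his asymptotic formula for the number of representable matroids is too small by a factor of at least $2^{n-O(\log n)}$. The representations are found $p$-adically close to a basis shape locus.

## 1 Introduction

Throughout, $r\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$, and
$$s=n-r,\qquad \Omega=\binom{[n]}{r},\qquad N=|\Omega|,\qquad d=(r-1)(s-1).$$
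For $B\in\Omega$, write $\Delta_B$ for the maximal minor of an $r\times n$ matrix on the columns $B$.

**Definition 1.1.** A family $\mathcal U\subsetneq\Omega$ is *realizable* if some $r\times n$ matrix over $\overline{\mathbb Q}$ has $\Delta_B=0$ exactly when $B\in\mathcal U$.

A realizable family is the set of nonbases of a representable matroid. Each nonbasis should use up one of the $d$ parameters. This count led Nelson to the following conjecture.

**Conjecture 1.2** (Conjecture 4.1 in [7])**.** As $n\to\infty$:

1. Almost all representable matroids on $[n]$ have rank $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$ and exactly $d-1$ nonbases.
2. Almost all matroids on $[n]$ with such a rank and exactly $d-1$ nonbases are representable.
3. There are $(\iota+o(1))\binom{N}{d-1}$ representable matroids on $[n]$, where $\iota=1$ for even $n$ and $\iota=2$ for odd $n$.

Theorem 8.1 shows that a random family of any given size up to and including $d$ is realizable with probability $1-o(1)$. Corollary 8.4 deduces that part 2 is true and that parts 1 and 3 are false.

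The construction builds on Marcott's *basis shape loci* [6], the families of row spaces of matrices with a prescribed zero pattern. Marcott shows that such a locus is governed by its transversal matroid, and that its codimension is Ford's expected codimension [3]. We use finite ring versions of these two ideas, proved in Section 3. Our shapes force a few chosen minors to vanish to very high order modulo a prime $p$.

**Example 1.3.** Let
$$A(y)=\begin{pmatrix}3y&3&1&1\\-3&3y&0&1\end{pmatrix}.$$
Modulo $3$, both rows vanish on $\{1,2\}$, and $\Delta_{12}=9(y^2+1)$. No other minor is divisible by $9$. Since $y$ occurs only as $3y$, each other minor has degree at most one modulo $3$ once its content is removed. As $y^2+1$ is irreducible modulo $3$, its roots realize the family $\{12\}$.

In general, we shape the matrix around boundedly many of the $d$ sets and solve the remaining equations by Hensel's lemma. Theorem 4.1 is used to show that these equations have solutions near the locus. Theorem 5.1 is used to show that most such solutions are smooth. Sections 6 and 7 bound the power of $p$ dividing each unwanted minor, so that the argument of Example 1.3 applies.

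The motivation comes from asymptotic enumeration. Alon [2] estimated the numbers of real and complex matroids, and Rónyai, Babai, and Ganapathy [8] gave an upper bound over each fixed field. Nelson [7] proved the upper bound $2^{n^3/4}$ over all fields together. We know of no earlier proof or disproof of any part of Conjecture 1.2. Several of our tools are borrowed: the comparison of planted and uniform instances [1], reconstruction arguments in the style of [9], the large sieve, von Staudt's construction of addition, and Fourier analysis of random matrices over $\mathbb Z/p^a$ as in [10].

## 2 Background and notation

### 2.1 Asymptotics

Fix a large prime $p$ and let $n\to\infty$. Implied constants may depend on all fixed parameters, except that the constant in $O(1/p)$ is absolute. An event is *very likely* if it has probability $1-2^{-\Omega(n)}$. We omit inessential rounding, and use Hoeffding's bounds for sampling with and without replacement [5]. Write $\mathbf e(x)=\exp(2\pi i x)$, and write $\mathbb E_B$ for the average over $B\in\Omega$.

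### 2.2 Local rings

A *local ring* means a finite commutative local ring $(R,\mathfrak m)$ with residue field $\mathbb F_p$. A bar denotes reduction modulo $\mathfrak m$. A vector is *primitive* if its reduction is nonzero. A set $I$ of columns of $A\in R^{r\times n}$ is *independent*, or a *basis*, if it is so in $\bar A$. The module of $h\in R^r$ orthogonal to these columns is $I^\perp$.

Let $\mathcal N(A)$ be the set of $B\in\Omega$ such that $\Delta_B(A)=0$ and $\bar A_B$ has rank $r-1$. Let $\nabla_B\in R^{r\times n}$ be the gradient of $\Delta_B$ at $A$, and let $\langle\cdot,\cdot\rangle$ be the entrywise pairing. For $B\in\mathcal N(A)$,
$$\nabla_B=h_B\otimes v_B,$$
where $h_B$ and $v_B$ are primitive left and right kernel vectors of $A_B$, and $v_B$ is extended by zero.

Any such product of kernel vectors annihilates the module of *trivial directions*
$$\{MA+A\Theta: M\in R^{r\times r},\ \Theta\text{ diagonal}\}.$$
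Let $W$ be the quotient of $R^{r\times n}$ by this module. If the matroid of $\bar A$ is connected of rank $r$, then $W$ is free of rank $d$.

We use Hensel's lemma as follows. Suppose $A$ solves $j$ integer polynomial equations whose gradients are independent modulo $\mathfrak m$. For a surjection $R'\to R$ of local rings, exactly a fraction $(|R|/|R'|)^j$ of the lifts of $A$ are solutions. Passing to the limit, $A$ also lifts to a solution over $\mathbb Z_p[[z_1,\dots,z_m]]$ whenever this ring surjects onto $R$.

The *exponents* of a square matrix over $\mathbb Z_p$ are the valuations of the diagonal entries of its Smith form.

### 2.3 Random matrices

A uniform matrix in $\mathbb F_p^{\ell\times\ell}$ has corank one with probability
$$\frac{1-p^{-\ell}}{p-1}\prod_{i=2}^{\ell}(1-p^{-i})=\frac{\kappa}{p}+O(p^{-\ell}),\qquad \kappa=\frac p{p-1}\prod_{i\ge2}(1-p^{-i}).$$
Here $1<\kappa<2$. The inequality $\kappa>1$ is essential in Lemma 8.2.

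**Lemma 2.1.** *Let $G,H\in\mathbb F_p^{\ell\times\ell}$ be uniform and independent. Then $\det(G+yH)$ is irreducible of degree $\ell$ with probability at least $1/(8\ell)$, and is identically zero with probability at most $\ell p^{-\ell}$.*

*Proof.* At least half of all matrices are invertible. There are at least $p^\ell/(2\ell)$ monic irreducibles of degree $\ell$, and each is the characteristic polynomial of $|GL_\ell(\mathbb F_p)|/(p^\ell-1)$ matrices. This gives the first bound.

By Kronecker's theorem [4, Chapter XII], a singular pencil has a kernel vector $\sum_{i\le j}v_iy^i$ with $v_0,\dots,v_j$ linearly independent. For each $j<\ell$ there are at most $p^{(j+1)\ell}$ such vectors. Each lies in the kernel with probability $p^{-(j+2)\ell}$. ∎

## 3 Random points of basis shape loci

Let $m$ be a constant. Fix $D_1,\dots,D_m\in\Omega$ with $|D_b\setminus D_{b'}|\ge n/5$ for $b\ne b'$. Fix disjoint sets of rows $P_1,\dots,P_m$ of sizes $e_1,\dots,e_m$, with $\sum e_b\le n/100$. These rows are *special*. The positions in $\bigcup_b P_b\times D_b$ are *constrained*, and the others are *free*.

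**Definition 3.1.** A random matrix over a local ring $R$ is *shaped* if its free entries are independent and uniform, and its constrained entries lie in $\mathfrak m$ and are independent of the free entries.

So, its reduction is a random point of the basis shape locus presented by $e_b$ copies of each $[n]\setminus D_b$ together with copies of $[n]$, with zero values allowed. The first lemma says that suitable contractions do not see the shape.

**Lemma 3.2.** *Let $A$ be shaped. Let $|I|=r-\ell$, with $|I\setminus D_b|\ge n/20$ for all $b$. With probability at least $1-2p^{-\ell-1}-p^{-n/25}$, the matrix $A_I$ has the following two properties: $I$ is independent, and given $A_I$, the images of the other columns in $R^r/\operatorname{span}(I)\cong R^\ell$ are independent and uniform.*

*Proof.* A nonzero $\bar h$ supported on special rows is orthogonal to $I$ with probability at most $p^{-n/20}$. So no such vector is orthogonal to $I$, except with probability $p^{-n/25}$. Every other nonzero $\bar h$ is orthogonal to $I$ with probability $p^{\ell-r}$.

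The left kernel of $\bar A_I$ therefore has expected size at most $p^\ell+1+p^{-n/25}$. Its size is at least $p^\ell$, and at least $p^{\ell+1}$ if $I$ is dependent. So $I$ is dependent with probability at most $2p^{-\ell-1}$.

Outside these two events, the nonspecial coordinates surject onto $R^r/\operatorname{span}(I)$. These coordinates are uniform in every column. ∎

The second lemma says that the locus has codimension at most $\sum e_b^2$, although it is defined by $r\sum e_b$ zeros.

**Lemma 3.3.** *Let $V\subseteq R^n$ be a free summand of rank $r$ such that $\bar V$ has rank at least $r-e_b$ on each $D_b$. A shaped matrix has row space $V$ with probability at most $|R|^{-rs+\sum e_b^2}$.*

*Proof.* Fix the constrained entries, leaving $|R|^{rn-r\sum e_b}$ equally likely matrices. If the row space is $V$, there are at most $|R|^{e_b}$ choices for each row in $P_b$, and $|R|^r$ for each other row. ∎

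**Lemma 3.4.**

1. *A random matrix over $\mathbb F_p$ which is uniform on the free positions very likely avoids any given set of $p^{r^2+n}2^{n^2/10}$ matrices.*
2. *If $A$ is shaped, then very likely $\bar h\bar A$ has at least $n/10$ nonzero entries for every $\bar h\neq0$.*

*Proof.* There are at least $rn-n^2/100$ free positions, which gives 1. For 2, a union bound over the two kinds of $\bar h$ gives failure probability at most $2^n(p^{r-9n/10}+p^{n/100-s+n/10})$. ∎

## 4 Correlation computations

This section proves that few matrices have nonbases correlating with a given function.

**Theorem 4.1.** *Let $R$ be a local ring and $\epsilon>0$. There are a constant $c=c(R,\epsilon)>0$ and a class of* good *matrices over $R$ such that a shaped matrix is very likely good, and the following hold with $\delta=2^{-cn}$ for every $g:\Omega\to\mathbb C$ with $|g|\le1$.*

1. *The good $A$ with $\big|\mathbb E_B\,g(B)\big(1[B\in\mathcal N(A)]-\kappa/|R|\big)\big|\ge\delta$ have at most $2^{\epsilon n^2}$ distinct row spaces modulo $\mathfrak m$.*
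2. *Let $R=\mathbb Z/p^j$, let $A$ be good, and let $g$ be supported on $\mathcal N(A)$. The $Y\in R^{r\times n}$ with $|\mathbb E_B\,g(B)\mathbf e(\langle Y,\nabla_B\rangle/p^j)|\ge\delta$ lie in at most $2^{\epsilon n^2}$ cosets of $\{MA:M\in R^{r\times r}\}$.*

Choose $\alpha\gg\eta\gg\lambda\gg\tau\gg c>0$, each small in terms of $R$, $\epsilon$ and its predecessors. Put $L=\lambda n$ and $t=\tau n$. A *window* is a set $U\subseteq[n]$ with $|U|\ge r+\alpha n$. The *random chain* starts at $[n]$ and removes uniformly random elements, one at a time, until $r+\alpha n$ remain.

**Definition 4.2.** An independent set $I\in\binom U{r-L}$ is *balanced* in $U$ if:

- each primitive $h\in I^\perp$ is orthogonal to at most a fraction $(1+\eta)/|R|$ of the columns in $U\setminus I$, and
- a uniform set of size $r-t/4$ between $I$ and $U$ is dependent with probability at most $2^{-t/8}$.

A window is *good* if at most a fraction $2^{-L/8}$ of its $(r-L)$-subsets are not balanced, and at most the same fraction of its $(r-L/2)$-subsets are dependent. A matrix is *good* if, over each nonzero quotient of $R$, the random chain consists of good windows with probability at least $1-2^{-L/6}$.

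**Lemma 4.3.** *A shaped matrix is very likely good.*

*Proof.* A random subset of a window on the random chain is a uniform subset of $[n]$ of its size. So it very likely meets the hypothesis of Lemma 3.2. For $|I|=r-L$, we may then treat the columns of $U\setminus I$ as independent uniform vectors in $R^L$, at a cost of $2^{-L}$ in probability. The first balance condition fails with probability at most $|R|^L\exp(-2\eta^2\alpha n/|R|^2)\le2^{-L}$.

For the second, let $Q,Q'$ be independent uniform $(L-t/4)$-subsets of $U\setminus I$. Let $S$ be the average over $Q$ of the number of linear relations modulo $\mathfrak m$ supported on $Q$, counted up to scalars. Nonproportional relations hold pairwise independently, each with probability $p^{-L}$. Hence $\mathbb ES\le p^{-t/4}$, and
$$\operatorname{Var}S\le p^{-L}\,\mathbb E\,p^{|Q\cap Q'|}\le p^{-L}\exp(pL^2/(\alpha n))\le2^{-L}.$$
By Chebyshev's inequality, $S>2^{-t/8}$ with probability at most $2^{-L/2}$.

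Lemma 3.2 also handles the $(r-L/2)$-subsets. By Markov's inequality, each window on the chain is bad with probability at most $2^{-L/3}$. A union bound and a second use of Markov's inequality finish the proof. ∎

Call an additive character $\chi$ of $R$ *generating* if its kernel contains no nonzero ideal. Then every character of $R^r$ is $x\mapsto\chi(h\cdot x)$ for a unique $h$. Put $\theta=\exp(-\alpha L/2)$ and $V=\binom n{\alpha n}|R|^{\alpha n}$.

**Lemma 4.4.** *Let $\chi$ be generating, $U$ a good window, $T\in\binom Ut$, and $t/4\le\ell\le t$. Let $I'$ be uniform in $\binom{U\setminus T}{r-\ell}$. Then $I'$ is dependent with probability at most $2^{-t/17}$.*

*Suppose further that $|G_{I'}(h)|\le2$, and that $G_{I'}(h)=0$ unless $I'$ is independent and $h\in I'^\perp$ is primitive. Then at most $V/\theta^2$ vectors $x$ satisfy*
$$\Big|\mathbb E_{I'}\sum_hG_{I'}(h)\chi(h\cdot x)\Big|\ge\frac\delta{4t}.$$

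*Proof.* Let $I$ be a uniform $(r-L)$-subset of $I'$. Its law is at most $(2/\alpha)^t$ times the uniform law on $\binom U{r-L}$. So $I$ is balanced except with probability $2^{-L/9}$. Given $I$, the law of $I'$ is at most $(1-2\lambda/\alpha)^{-t}\le2^{t/16}$ times the law of a uniform extension of $I$ in $U$. The first claim follows.

Split $\mathbb E_{I'}G_{I'}=G_1+G_2$ according to whether $I$ is balanced or not. Then $\sum_h|G_2(h)|\le2|R|^t2^{-L/9}\le\delta/(8t)$. For balanced $I$, a primitive $h\in I^\perp$ lies in $I'^\perp$ with probability at most $2^{t/16}((1+\eta)/|R|)^{L-\ell}$. Hence $|G_1|\le K\nu$, where $K=\exp(2\eta L)$ and
$$\nu(h)=|R|^{-L}\Pr_{I\in\binom U{r-L}}(I\text{ independent},\ h\in I^\perp).$$
The measure $\nu$ has mass at most one, and
$$\hat\nu(x):=\sum_h\nu(h)\chi(h\cdot x)=\Pr(I\text{ independent},\ x\in\operatorname{span}I).$$

Sample this $I$ inside a uniform $I^+\in\binom U{r-L/2}$. Each $I^+$ has at most $V$ linear combinations with at most $\alpha n$ terms. So all but $V/\theta$ vectors $x$ are such a combination with probability at most $\theta$. If $I^+$ is independent and $x$ is not such a combination, then $x\in\operatorname{span}I$ with probability at most $(1-\alpha)^{L/2}\le\theta$. Thus $\hat\nu\le3\theta$ outside a set of size $V/\theta$.

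Let $\mathcal X$ be the set of vectors in the statement. For suitable $\zeta_x$ of modulus one, Cauchy–Schwarz gives
$$\Big(\frac{\delta|\mathcal X|}{8t}\Big)^2\le K^2\sum_h\nu(h)\Big|\sum_{x\in\mathcal X}\zeta_x\chi(h\cdot x)\Big|^2\le K^2|\mathcal X|\big(V/\theta+3\theta|\mathcal X|\big).$$
Since $\eta\ll\alpha$, we have $6K^2\theta\le(\delta/8t)^2$, and the bound follows. ∎

*Proof of Theorem 4.1.* We first give the two parts a common form. Each concerns a function $F(X,B)$ of a matrix $X$ with columns $x_j$, where $|F|\le1$ and $F(X,B)$ depends only on $X_B$. We will need the following property.

(∗) If $B=I'\sqcup E$ with $I'$ independent in $A$, then $F=\sum_{j\in E}F_j+O(p^{-|E|})$. Here $|F_j|\le2$, and as a function of $x_j$, the term $F_j$ is a combination of characters $\chi(h\cdot x_j)$ with $h\in I'^\perp$ primitive.

In part 2, take $X=Y$ and let $F$ be the summand. If $B\in\mathcal N(A)$, some $j\in E$ has $B\setminus j$ independent. Column $j$ of $\nabla_B$ is then a primitive vector in $I'^\perp$. Put $F_j=F$ for the first such $j$, and let the other terms be zero. All these terms are invariant under $Y\mapsto Y+MA$.

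In part 1, take $X=A$. The function $1[B\in\mathcal N(A)]-\kappa/|R|$ is the average of $1[\operatorname{corank}\bar A_B=1]-\kappa/p$ and the functions $1[\operatorname{corank}\bar A_B=1]\chi(\Delta_B)$, where $\chi$ runs over the nontrivial characters of $\mathfrak m$. It suffices to treat $g$ times each of these.

For the first, replace $R$ by $\mathbb F_p$ and take any nontrivial $\chi$. For the others, extend $\chi$ to $R$ and divide by the largest ideal in its kernel. Then $\chi$ is generating and $R$ is not a field.

Let $\mathfrak s$ be the annihilator of $\mathfrak m$, and let $\Pi_j$ average over translations of $x_j$ by $\mathfrak s^r$. This operator kills the characters with $h$ primitive and fixes the rest. Put $F_j=(1-\Pi_j)\prod_{i\in E,\,i<j}\Pi_iF$. The remainder $\prod_{j\in E}\Pi_jF$ is $O(p^{-|E|})$ in the field case, by Section 2.3. In the other case it vanishes, since corank one gives some $j\in E$ a primitive cofactor vector. So (∗) holds, with terms invariant under $SL_r(R)$.

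Now suppose $A$ is good and $|\phi([n])|\ge\delta$, where $\phi(U)$ is the average of $F(X,B)$ over $B\subseteq U$. Call $j$ *predictable* in $U$ if there are sets $j\in E\subseteq T\subseteq U$, with $|T|=t$ and $|E|\ge t/4$, such that
$$\big|\mathbb E_{I'\in\binom{U\setminus T}{r-|E|}}1[I'\text{ independent}]\,F_j\big|\ge\delta/(4t).$$
If $U$ is good, Lemma 4.4 then places $x_j$ in a list of size $V/\theta^2$. The list is determined by $T$, $E$ and the other columns of $X_U$.

If $U$ is good and $|\phi(U)|\ge\delta/2$, then every $T\in\binom Ut$ contains a predictable element. Indeed, $|B\cap T|<t/4$ has probability at most $\exp(-t/10)$. So for some $E$ with $|E|\ge t/4$, the mean of $F$ given $B\cap T=E$ has modulus at least $\delta/3$. Discard the dependent $I'$ using Lemma 4.4, and apply (∗).

Along the random chain, $\phi$ is a martingale bounded by one. By optional stopping, $|\phi|\ge\delta/2$ throughout with probability at least $\delta/2$. While this holds and the windows are good, each step removes an unpredictable element with probability at most $t/r$. More than $\alpha n$ such removals have probability at most $2^n(t/r)^{\alpha n}\le2^{-n}$. Hence some chain of good windows removes at most $\alpha n$ unpredictable elements.

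The last window contains an independent set of size $r-L/2$. Use the invariance to make these columns of $X$ standard basis vectors in part 1, and zero in part 2. Reading the chain backwards, $X$ is determined by:

- the chain, the independent set, and the unpredictable positions;
- at most $3\alpha n$ columns given in full;
- a pair $(T,E)$ and a place in a list for each other column.

The number of such descriptions is at most
$$n!\,4^n\,|R|^{3\alpha nr}\Big(2^t\binom nt V\theta^{-2}\Big)^n\le2^{\epsilon n^2}/|R|.\qquad∎$$

## 5 When does a deformation preserve the nonbases?

In this section $R=\mathbb Z/p^3$. A *deformation* of $A$ is a matrix $A+\varepsilon Y$ over $R[\varepsilon]/(p\varepsilon,\varepsilon^2)$. It is *trivial* if $Y$ is a trivial direction of $\bar A$. It *breaks* $B\in\mathcal N(A)$ if $\langle Y,\bar\nabla_B\rangle\ne0$.

**Theorem 5.1.** *There is $c_1=c_1(p)\in(0,1)$ such that, with probability $1-O(1/p)$, a shaped matrix over $R$ is* rigid: *its reduction is connected of rank $r$, and every nontrivial deformation breaks at least $c_1N$ sets.*

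At a basis, a matrix has a chart $[\,\mathrm{Id}\mid X\,]$. Contraction deletes rows of $X$, deletion deletes columns, and duality transposes $X$ up to sign. The same holds for deformations. Call the basis *rich* if, on any three rows of $X$, each vector of $R^3$ occurs in at least a fraction $|R|^{-3}/2$ of the columns, and no column of $\bar X$ is zero. A matrix with a rich basis is connected modulo $p$.

**Lemma 5.2.** *If $B_0$ is rich, every nontrivial deformation breaks some $B$ with $|B\setminus B_0|\le3$.*

*Proof.* Suppose no such set is broken, and work in the chart at $B_0$. By the $1\times1$ minors, zero entries stay zero. By the $2\times2$ minors, a ratio $u=X_{ij}/X_{i'j}$ with unit denominator deforms to $u+\varepsilon F_{ii'}(u)$, where $F_{ii'}$ does not depend on $j$.

On any three rows $1,2,3$, the columns $(u,1,0)$, $(v,0,1)$ and $(u+v,1,1)$ stay dependent. This gives
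$$F_{13}(u+v)=F_{13}(v)+F_{12}(u)+\bar uF_{23}(1).$$
Comparing with $v=0$, we see that $F_{13}$ is additive. So $F_{13}(u)=\bar uF_{13}(1)$, and $F_{13}(1)=F_{12}(1)+F_{23}(1)$. After rescaling the rows, every $F_{ii'}$ vanishes. Each column is then only rescaled, so the deformation is trivial. ∎

Consider a full rank matrix with $\ell$ columns and $\lfloor\ell/2\rfloor$ or $\lceil\ell/2\rceil$ rows, where $\ell$ is large. Call it *sturdy* if both it and its dual have these two properties: at least $9/10$ of the sets of size equal to the rank are rich bases, and every circuit modulo $p$ has more than $\ell/4$ elements.

**Lemma 5.3.** *Suppose a nontrivial deformation of a sturdy matrix becomes trivial on deleting or contracting one element. Then it breaks at least a fraction $|R|^{-3}/100$ of the sets of size equal to the rank.*

*Proof.* By duality, assume $f$ is deleted. Up to a trivial deformation, only column $f$ moves, say by $\varepsilon u$, where $u$ is not in the span of that column modulo $p$.

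Modulo column $f$, the vector $u$ has at most one expansion in at most $\ell/10$ other columns. Let $f'$ occur in this expansion, or let $f'\ne f$ be arbitrary if there is none. At least $1/8$ of all sets are rich bases $B_0$ containing $f$ but not $f'$. In such a basis, at least $1/6$ of the coordinates $i$ have $i\ne f$ and $u_i\ne0$. For these $i$, the set $B_0\setminus i\cup j$ is broken whenever $X_{ij}=0$ and $X_{fj}=1$. Finally, $B_0\setminus i\cup j$ is uniform when $(B_0,i,j)$ is uniform. ∎

*Proof of Theorem 5.1.* Choose $B_0\in\Omega$ uniformly, and order it and its complement at random. For $\ell_0\le\ell\le n/5$, form a minor $M_\ell$ as follows. Keep the first $\lceil\ell/2\rceil$ elements of $B_0$ and the first $\lfloor\ell/2\rfloor$ of its complement. Contract the rest of $B_0$, and delete the rest of the complement. For any subset of $\Omega$, its density among the sets compatible with $M_\ell$ is a martingale as $\ell$ decreases.

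By Lemma 3.2 and Doob's maximal inequality, with probability $1-O(1/p)$ the density of bases is at least $19/20$ in every $M_\ell$. Also by Lemma 3.2, $M_\ell$ is a uniform matrix outside an event of probability $O(p^{-\ell/2})+2^{-\Omega(n)}$. For a uniform matrix, the chart at a basis is uniform, and a circuit or cocircuit of size at most $\ell/4$ has probability $O(2^\ell p^{-\ell/4})$. So the remaining requirements of sturdiness fail with probability $2^{-\Omega(\ell)}$. Choose the constant $\ell_0=\ell_0(p)$ so that these failures sum to $O(1/p)$.

Applying Lemma 3.2 to the $(r-3)$-subsets of $B_0$ shows that $B_0$ is also a rich basis of $A$ with probability $1-O(1/p)$. So, with probability $1-O(1/p)$, the matrix $A$ has this property: outside a set of choices of probability $10^{-6}$, the basis $B_0$ is rich and every $M_\ell$ is sturdy.

Fix such an $A$ and a nontrivial deformation. The broken set from Lemma 5.2 is compatible with $M_{n/5}$ with probability at least $10^{-5}$. Hence, with probability at least $10^{-6}$, every $M_\ell$ is sturdy and the deformation is nontrivial on $M_{n/5}$.

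Take the least $\ell$ for which it is nontrivial. By Lemma 5.2 if $\ell=\ell_0$, and by Lemma 5.3 otherwise, the density of broken sets in $M_\ell$ is at least $c'=\min(2^{-\ell_0},|R|^{-3}/100)$. By Doob's inequality, their density in $\Omega$ is at least $c_1=10^{-6}c'$. ∎

## 6 Valuation computations

We now fix the parameters, in the following order.

- Let $\epsilon=c_1/100$. Let $\delta=2^{-cn}$ be valid in Theorem 4.1 for $\epsilon$ and the rings $\mathbb Z/p$, $\mathbb Z/p^2$, $\mathbb Z/p^3$.
- Choose a constant $J$ with $\delta^{J/4}\le p^{-7n}$.
- Let $a'=\gamma n$ and $a=2a'+1$, where $\gamma>0$ is so small that
$$p^a\le\min(\delta^{-1/10},2^{n/20}),\qquad a'J\le n/2,\qquad p^{20a'n}\le2^{\epsilon n^2}.$$
- Choose a constant $m\ge16/\gamma$. Put $k=d-m$ and $C=2+m4^m$.
- Let $w$ be a constant, large in terms of all the above, and put $e=\lfloor Cn/w\rfloor+1$. Let $e_1,\dots,e_m$ be the first $m$ primes which are at least $e$.

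By the prime number theorem, $e_b=e+o(n)$. Since $w$ is large,
$$\sum e_b\le n/100,\qquad p^{(w+1+m)\sum e_b^2}\le\kappa^{rs/3}.\tag{1}$$

Let $A\in\mathbb Z_p^{r\times n}$ have independent entries, Haar distributed in $\mathbb Z_p$ at free positions and in $p^w\mathbb Z_p$ at constrained positions. Independently, let each $Y_b\in\mathbb F_p^{r\times n}$ be uniform subject to vanishing on $P_{b'}\times D_{b'}$ for all $b'\ne b$. Then
$$\mathbf A_j=A+\sum_bz_bY_b\quad\text{over}\quad R_j=\mathbb Z[z_1,\dots,z_m]/(p^j,\ pz_b,\ z_bz_{b'}: b,b'\in[m])$$
is shaped, and $|R_j|=p^{j+m}$.

Let $j(B)=\min_b|B\setminus D_b|$, and put $j_0=3p^{-w/8}n\le e/2$. Call $B$ *close* if $1\le j(B)<j_0$, *intermediate* if $j_0\le j(B)\le2e$, and *distant* if $j(B)>2e$.

When $j=|B\setminus D_b|<j_0$, define
$$f_B(y)=\det\begin{pmatrix}\overline{p^{-w}A}+yY_b&\bar A\\ \bar A&0\end{pmatrix}\in\mathbb F_p[y].$$
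Here the rows are split into $P_b$ and its complement, and the columns into $B\cap D_b$ and $B\setminus D_b$. Note that $\deg f_B\le e_b-j$. Let $\mathcal D$ be the event that each $f_{D_b}$ is irreducible of degree $e_b$.

**Proposition 6.1.** *We have $\Pr(\mathcal D)\ge n^{-O(1)}$, and conditioning on $\mathcal D$ changes the law of $A\bmod p^3$ by $o(1)$ in total variation. The following are very likely.*

1. *Every $A_B$ has at most $m$ exponents which are at least $a$, and it has none if $B$ is intermediate.*
2. *The kernel of $A_B\bmod p^a$ has size at most $p^{2n}$ for distant $B$, and less than $p^{we}$ for intermediate $B$.*
3. *Every close $B$ has $f_B\ne0$.*

*Proof.* Let $j=|B\setminus D_b|<j_0$. As in Lemma 3.2, the two blocks of $\bar A$ in the definition of $f_B$ have full rank except with probability $O(p^{j-e_b})$. When they do, $f_B$ is a nonzero multiple of the determinant of a uniform pencil of size $e_b-j$, independent of $A\bmod p^3$. For $j=0$, Lemma 2.1 gives the claims about $\mathcal D$. It also gives 3, since there are at most $mp^{wj_0/4}\le p^{e/4}$ close sets.

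The law of each row is invariant under translation by $p^w\mathbb Z_p^n$. If a square submatrix has $i$ exponents which are at least $x$, then some $i$ of its rows lie in the span of the others modulo $p^x$. Therefore
$$\Pr(\text{at least }i\text{ exponents are at least }x)\le r^ip^{-(x-w)i^2}.\tag{2}$$
For large $w$ there are at most $p^{a/2}$ intermediate sets, so 1 follows.

For 2, let $D_b$ be nearest to $B$, and put $j=j(B)$. A nonzero kernel vector corresponds to a primitive kernel vector $v$ modulo $p^i$, for some $i\le a$. Let $x_{b'}$ be the least of $w$, $i$, and the valuation of $v$ on $B\setminus D_{b'}$. Then $A_Bv\equiv0$ with probability $p^{-ir+\sum e_{b'}x_{b'}}$.

Each $b'\ne b$ has $|B\setminus D_{b'}|\ge n/10$. So the number of $v$ with given $x_1,\dots,x_m$ is at most
$$p^{\,ir-\min(j,n/20)x_b-(n/20)\max_{b'\ne b}x_{b'}}.$$
Summing, the expected size of the kernel is $O(n)\,p^{w\max(e_b-j,0)}$.

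Markov's inequality now handles the distant sets. For $j\ge j_0$, at most $m\binom nj^2\le mp^{wj/4}$ sets have $j(B)=j$. So very likely every intermediate kernel has size at most $p^{w\max(e_b-j,0)+wj/3}<p^{we}$. ∎

## 7 Relations among gradients

In this section, gradients and the module $W$ are taken for $A\bmod p^a$. Let $T\subseteq\bar W$ be the span of the $Y_b$. Put $\mathcal N_j=\mathcal N(A\bmod p^j)$ and
$$\mathcal N^*=\mathcal N(\mathbf A_a)=\{B\in\mathcal N_a:\bar\nabla_B\perp T\}.$$

**Theorem 7.1.** *Outside an event of probability $2^{-\Omega(n)}$, the following holds whenever $A\bmod p^3$ is rigid. We have $\dim T=m$ and $|\mathcal N^*|=(1+o(1/k))\kappa p^{-a-m}N$. Further, for independent uniform $B_1,\dots,B_k\in\mathcal N^*$, with probability $1-O(1/p)$:*

1. *the gradients $\bar\nabla_{B_1},\dots,\bar\nabla_{B_k}$ are independent;*
2. *if $B$ is distant and not among the $B_l$, and $h,v$ are primitive left and right kernel vectors of $A_B\bmod p^a$, then $h\otimes v$ is not in the span of the $\nabla_{B_l}$.*

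We need rescaled coordinates. When $\dim T=m$, choose a basis $\xi_1,\dots,\xi_d$ of $W$ whose first $m$ members reduce to the $Y_b$. To a functional $\nabla$ on $W$ with $\bar\nabla\perp T$, attach
$$u(\nabla)=\big(\nabla(\xi_1)/p,\dots,\nabla(\xi_m)/p,\ \nabla(\xi_{m+1}),\dots,\nabla(\xi_d)\big)\in(\mathbb Z/p^{2a'})^d.$$
Let $u=u(\nabla_B)$ for a uniform $B\in\mathcal N^*$. For $i\le2a'$, call $x\in(\mathbb Z/p^i)^d$ *biased* if $|\mathbb E\,\mathbf e(\lambda x\cdot u/p^i)|\ge\delta^{1/2}$ for some unit $\lambda$. Put $\Lambda=2^{2\epsilon n^2}$.

**Lemma 7.2.** *Theorem 7.1 holds with part 2 omitted. Outside its exceptional event, we also have:*

- (H1) *Every nonzero $x\in\mathbb F_p^d$ has $\Pr(x\cdot\bar u=0)\le1-c_1/2$.*
- (H2) *At most $\Lambda$ vectors modulo $p$ are biased. For $i\ge2$, each class modulo $p^{i-2}$ contains at most $\Lambda$ biased vectors modulo $p^i$.*

*Proof.* We may assume $A$ is good modulo $p$, $p^2$ and $p^3$. For $Y\in\bar W$, put
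$$\sigma_j(Y)=\kappa^{-1}p^j\,\mathbb E_B\,1[B\in\mathcal N_j]\,\mathbf e(\langle Y,\nabla_B\rangle/p).$$
By Theorem 4.1(1) with $g=1$, and Lemma 3.4(1), very likely $\sigma_3(0)=1+O(\delta)$.

We claim that very likely $\sigma_a=\sigma_3+O(p^a\delta)$ everywhere. Expanding the condition $p^a\mid\Delta_B$ in characters writes $\kappa(\sigma_a-\sigma_3)$ as a sum of fewer than $p^a$ terms
$$\mathbb E_B\,1[B\in\mathcal N_2]\,\mathbf e\big(\lambda\Delta_B(A)/p^j+\langle Y,\nabla_B\rangle/p\big),$$
with $4\le j\le a$ and $\lambda$ a unit. Condition on $A\bmod p^{j-2}$ and write $A=A'+p^{j-2}Z$. Since $2(j-2)\ge j$, the phase equals
$$\lambda\Delta_B(A')/p^j+\langle\lambda Z+pY,\nabla_B\rangle/p^2$$
modulo one. By Theorem 4.1(2), the term has modulus less than $\delta$ for all $Y$, unless $\bar Z$ lies in a set of size $p^{r^2}2^{\epsilon n^2}$. Such a set has probability $2^{-\Omega(n^2)}$, by the count in Lemma 3.4(1). This proves the claim.

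Let $\mathcal E\subseteq\bar W$ consist of all multiples of those $Y$ for which either $|\sigma_3(Y)|\ge p^3\delta$, or some lift $Y'$ modulo $p^2$ has
$$\big|\mathbb E_B\,1[B\in\mathcal N_a]\,\mathbf e(\langle Y',\nabla_B\rangle/p^2)\big|\ge\delta.$$
This set contains $0$, depends only on $A$, and has size $O(2^{\epsilon n^2})$ by Theorem 4.1(2). By Lemma 3.4(1), very likely no nontrivial combination of the $Y_b$ lies in $\mathcal E-\mathcal E$. Then $\dim T=m$, and
$$\kappa^{-1}p^{a+m}|\mathcal N^*|/N=\sum_{Y\in T}\sigma_a(Y)=1+O(p^a\delta).$$

Let $Y\notin T$. The coset $Y+T$ meets $\mathcal E$ at most once. Let $Y^*$ be the common element, or $Y$ if there is none. Summing $\sigma_a$ over $T+\mathbb F_pY$ gives
$$\Pr_{B\in\mathcal N^*}(\langle Y,\bar\nabla_B\rangle=0)=\frac1p\sum_{\lambda\in\mathbb F_p}\sigma_3(\lambda Y^*)+O(p^a\delta).\tag{3}$$
This is at most $1-c_1/2$ by rigidity. It is $1/p+O(p^a\delta)$ if $Y^*\notin\mathcal E$. So the expected number of nonzero vectors of $\bar W/T\cong\mathbb F_p^k$ killed by all $k$ gradients is at most
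$$1+o(1)+|\mathcal E|(1-c_1/2)^k=1+o(1).$$
Dependent gradients would kill at least $p-1$ such vectors. This gives part 1.

For $x\in\mathbb Z^d$, put $\hat x=\sum_{i\le m}x_i\xi_i+p\sum_{i>m}x_i\xi_i$, so that $p\,x\cdot u=\langle\hat x,\nabla_B\rangle$. If the first $m$ coordinates of $x$ vanish modulo $p$, then (H1) follows from (3). Otherwise $\hat x$ reduces to a nonzero element of $T$, which is not in $\mathcal E$. Expanding the condition $\bar\nabla_B\perp T$ in characters then gives $\Pr(x\cdot\bar u=0)=1/p+o(1)$.

For (H2) with $i\ge2$, fix $\lambda$, the class of $x$ modulo $p^{i-2}$, and the next digit of its first $m$ coordinates. Then $\hat x=\hat x_0+p^{i-1}Z$, where $Z\bmod p^2$ determines $x\bmod p^i$. The phase is a fixed function of $B$ plus $\lambda\langle Z,\nabla_B\rangle/p^2$. Since $\delta^{1/2}|\mathcal N^*|/N\ge\delta$, Theorem 4.1(2) leaves at most $p^{a+m}2^{\epsilon n^2}\le\Lambda$ biased vectors. For $i=1$, fix the first $m$ coordinates and argue in the same way over $\mathbb Z/p$. ∎

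Let $u_1,\dots,u_k$ be independent copies of $u$. Call $\lambda\in(\mathbb Z/p^{2a'})^k$ *long* if more than $J$ of its coordinates are nonzero modulo $p^{a'}$.

**Lemma 7.3.** *Assume* (H1) *and* (H2). *There is an event $\mathcal H$ of probability $1-o(1)$ such that, for every fixed $u^*$,*
$$\Pr\Big(\mathcal H\text{ holds and }u^*=\sum\lambda_lu_l\text{ for some long }\lambda\Big)=O(p^{-7n}).$$

*Proof.* Call a vector modulo $p^i$ *suspect* if $i<2a'$ and it has a biased lift modulo $p^{i+1}$, or if $i=1$ and it is a difference of two biased vectors. Note that $0$ is biased. By (H2), each vector modulo $p^{i-1}$ has at most $2\Lambda^2$ suspect lifts modulo $p^i$.

Call a vector *clean* if none of its reductions, itself included, is suspect. Suppose $x$ modulo $p^i$ is clean, or that $i\ge2$ and $x$ lifts a clean vector modulo $p^{i-1}$. Then no reduction of $x$ is biased, so
$$\Pr(x\cdot u\equiv0\bmod p^i)=p^{-i}(1+O(\delta^{2/5})).\tag{4}$$

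Let $K_i$ be the set of vectors orthogonal to all the $u_l$ modulo $p^i$. Let $\mathcal H$ be the event that every primitive vector of every $K_i$ is clean. Considering the first suspect reduction of an offending vector gives
$$\Pr(\mathcal H^c)\le2\Lambda^2(1-c_1/2)^k+\sum_{i=2}^{2a'}4\Lambda^2p^{(i-1)d-ik}\le2^{-2\epsilon n^2}.$$

We also claim that for clean $x$ modulo $p^i$,
$$\mathbb E\big(|K_1|\;\big|\;x\in K_i\big)=O(1).\tag{5}$$
Take $y\in\mathbb F_p^d\setminus\mathbb F_p\bar x$, and expand $\Pr(y\cdot\bar u=0\mid x\cdot u\equiv0)$ in characters. A character of order $p^l$ with $l\ge2$ comes from a lift of $x\bmod p^{l-1}$, so it is unbiased. The characters of order at most $p$ form the plane spanned by $\bar x$ and $y$. Its biased vectors lie on one line, because $\bar x$ is not suspect.

So the conditional probability is $\Pr(y^*\cdot\bar u=0)+O(\delta^{2/5})$ for some $y^*\in y+\mathbb F_p\bar x$. It is always at most $1-c_1/3$, and it equals $1/p+O(\delta^{2/5})$ for all but $p\Lambda$ vectors $y$. Summing $k$th powers gives (5).

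Let $X$ count the long $\lambda$ with $u^*=\sum\lambda_lu_l$. Take $x$ uniform modulo $p^{2a'}$, and put
$$\alpha_l=p^{2a'}1[x\cdot u_l=0],\qquad\beta_l=p^{a'}1[x\cdot u_l\equiv0\bmod p^{a'}].$$
Fourier inversion gives $X=\mathbb E_x\,\mathbf e(-x\cdot u^*/p^{2a'})\Phi(x)$, where
$$\Phi(x)=\sum_{S\subseteq[k],\,|S|>J}\ \prod_{l\in S}(\alpha_l-\beta_l)\prod_{l\notin S}\beta_l .$$
The sum over all $S$ is $\prod\alpha_l$, and $|\alpha_l-\beta_l|\le p^{a'}\beta_l$. Since $a'J\le n/2$,
$$|\Phi|\le\omega_{2a'}+p^n\omega_{a'},\qquad\text{where }\omega_i=p^{ik}1[x\in K_i].$$

Write a nonzero $x$ as $p^jx'$, with $x'$ primitive modulo $p^{2a'-j}$. Each value of $j$ has probability at most $p^{-jd}$. Let $\mathcal C$ be the set of $x$ with $j\le a'/2$ and $x'$ clean. We bound $\mathbb E(X1_{\mathcal H})$ using
$$1_{\mathcal H}=1_{\mathcal C}-1_{\mathcal C}1_{\mathcal H^c}+1_{\mathcal C^c}1_{\mathcal H}.$$

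*First term.* For $x\in\mathcal C$, (4) shows that $\alpha_l$ and $\beta_l$ both have mean $p^j(1+O(\delta^{2/5}))$. So $|\mathbb E\Phi(x)|\le p^{jk}\delta^{J/4}$. The contribution is $O(p^{-7n})$.

*Second term.* Let $i\in\{a',2a'\}$. By (4), $\mathbb E(1_{\mathcal C}\omega_i)=O(1)$. By (5), the part of this expectation with $|K_1|>p^{10n}$ is $O(p^{-10n})$. When $|K_1|\le p^{10n}$, we have $\mathbb E_x\omega_i\le|K_i|\le p^{20a'n}\le2^{\epsilon n^2}$. So the contribution is $O(p^{-9n}+p^n2^{-\epsilon n^2})$.

*Third term.* Suppose $\mathcal H$ holds and $\omega_i\ne0$. Then either $x\equiv0\bmod p^i$, or $x'\bmod p^{i-j}$ is clean. By (4), the zero vector and the vectors with $j>a'/2$ contribute $O(p^{-a'm/2})=O(p^{-8n})$ to $\mathbb E(1_{\mathcal H}\omega_i)$. For the other $x\notin\mathcal C$, some higher digit of $x'$ makes it suspect. Given $x'\bmod p^{i-j}$, this has probability $O(n\Lambda^2p^{-d})$. So the contribution is $O(p^{-7n})$. ∎

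*Proof of Theorem 7.1.* Only part 2 remains. By Proposition 6.1(2), there are at most $p^{5n}$ tensors $h\otimes v$ to consider. A relation $h\otimes v=\sum\lambda_l\nabla_{B_l}$ gives $u(h\otimes v)=\sum\lambda_lu_l$. By Lemma 7.3, with probability $1-o(1)$ no such relation is long. To exclude the others, we show that two further properties hold with probability $1-o(1)$.

First, any $J$ of the vectors $\bar h_{B_l}$ are independent. By Lemma 3.4(2), a given nonzero $\bar h$ is orthogonal to at most $2^{-n/11}N$ sets $B$. So $\bar h_{B_l}$ lies in a given space of dimension less than $J$ with probability $O(p^a2^{-n/11})$. A union bound over $k^J$ choices applies.

Second, no $v_{B_l}$ has a coordinate in $B_l$ which vanishes modulo $p^{a'}$. If $B\in\mathcal N_a$, then $v_B$ is a unit multiple of the vector of signed maximal minors of some $r-1$ rows of $A_B$. A vanishing coordinate gives a square submatrix of these rows with an exponent at least $a'$. The remaining row is orthogonal to $v_B$ modulo $p^a$. By (2), all this happens with probability at most $r^3p^{2w-a-a'}$. So very likely such $B$ form a fraction $O(p^{-a'/2})$ of $\mathcal N^*$.

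Now suppose $h\otimes v\equiv\sum_{l\in S}\lambda_lh_{B_l}\otimes v_{B_l}\pmod{p^{a'}}$ with $|S|\le J$. Some $\lambda_l$ is a unit. Apply a functional taking $h_{B_l}$ to one and the other $h_{B_{l'}}$, $l'\in S$, to zero. We find that $v_{B_l}$ is a multiple of $v$ modulo $p^{a'}$. But $v$ vanishes on the nonempty set $B_l\setminus B$, a contradiction. ∎

## 8 Random nonbases and Nelson's conjecture

**Theorem 8.1.** *Uniformly for $0\le d'\le d$, a uniformly random $d'$-element subset of $\Omega$ is realizable with probability $1-o(1)$.*

Keep $D_1,\dots,D_m$ fixed. Choose $\epsilon'>0$ with $2^{\epsilon'n^2}\le\kappa^{rs/3}$. Call a value of $\mathbf A_a$ a *witness* for $B_1,\dots,B_k$ if:

- $\mathcal D$ and parts 1–3 of Proposition 6.1 hold;
- $A\bmod p^3$ is rigid and $\dim T=m$;
- $\mathbf A_{w+1}$ is good for $R_{w+1}$ and $\epsilon'$;
- every $B_l$ lies in $\mathcal N^*$, and parts 1 and 2 of Theorem 7.1 hold.

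**Lemma 8.2.** *Independent uniform $B_1,\dots,B_k\in\Omega$ have a witness with probability $1-O(1/p)$.*

*Proof.* Let $\mu$ be probability conditioned on $\mathcal D$, and put
$$Z^*=(p^{a+m}/\kappa)^k\,\mu(\mathbf A_a\text{ is a witness for }B_1,\dots,B_k).$$
By Proposition 6.1, very likely events remain very likely under $\mu$, and Theorem 5.1 still applies. So Theorem 7.1 gives $\mathbb EZ^*\ge1-O(1/p)$. We must show that this mean is not carried by a few tuples.

Let $R=R_{w+1}$ and $\rho=\kappa/|R|$. Let $S_j$ be the set of good matrices over $R$, of rank $r$ modulo $\mathfrak m$, for which $B_1,\dots,B_j$ lie in $\mathcal N$ and have independent gradients modulo $\mathfrak m$. Put $Z_j=\rho^{-j}\mu(\mathbf A_{w+1}\in S_j)$. Then $Z_0\le1$, and $Z^*\le Z_k$ by Hensel's lemma.

Define $Z'_{j+1}\ge Z_{j+1}$ by dropping the independence requirement on the last gradient. Fix $B_1,\dots,B_j$, and let $g(B_{j+1})$ be the sign of $Z'_{j+1}-Z_j$. Then
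$$\mathbb E_{B_{j+1}}|Z'_{j+1}-Z_j|=\rho^{-j-1}\int_{S_j}\mathbb E_B\,g(B)\big(1[B\in\mathcal N(\mathbf A_{w+1})]-\rho\big)\,d\mu.$$
By Theorem 4.1(1), the integrand has modulus $2^{-\Omega(n)}$, except over at most $\kappa^{rs/3}$ row spaces modulo $\mathfrak m$.

By Hensel's lemma, each exceptional row space has at most $|\mathfrak m|^{rs-j}$ lifts arising from $S_j$. By Lemma 3.3 and (1), each lift has $\mu$-probability at most $n^{O(1)}|R|^{-rs}\kappa^{rs/3}$. So the exceptional part is at most
$$n^{O(1)}\kappa^{2rs/3}\,p^{j-rs}\kappa^{-j}\le n^{O(1)}\kappa^{-rs/3}.$$
Thus $\mathbb E|Z'_{j+1}-Z_j|\le2^{-\Omega(n)}(1+\mathbb EZ_j)$. Summing over $j<k$ gives $\mathbb E\max(Z_k-1,0)=o(1)$. Finally,
$$\Pr(Z^*>0)\ge\mathbb E\min(Z^*,1)\ge\mathbb EZ^*-\mathbb E\max(Z_k-1,0).\qquad∎$$

**Lemma 8.3.** *If $B_1,\dots,B_k$ have a witness, there is a matrix over a finite extension of $\mathbb Q_p$ whose nonbases are exactly $B_1,\dots,B_k,D_1,\dots,D_m$. The gradients of these $d$ minors are independent there.*

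*Proof.* By Hensel's lemma, lift the witness to a matrix $A(z)$ over $\mathbb Z_p[[z_1,\dots,z_m]]$ on which every $\Delta_{B_l}$ vanishes. Put $F_B(y)=\Delta_B(A(p^wy))$, and let $\nu(B)$ be the least valuation of a coefficient of $F_B$. Coefficients of degree $i$ are divisible by $p^{wi}$.

*The sets $D_b$ and the close sets.* Let $j=|B\setminus D_b|<j_0$. Divide the rows in $P_b$ by $p^w$, and multiply the columns in $B\setminus D_b$ by $p^w$. This shows
$$p^{-w(e_b-j)}F_B(y)\equiv\pm f_B(y_b)\pmod p.$$
Choose a root $\bar\vartheta_b$ of each $f_{D_b}$. These roots are simple. So they lift to a solution $\vartheta$ of $F_{D_1}=\dots=F_{D_m}=0$ in an unramified extension, with nonsingular Jacobian. The $d$ gradients at $A(p^w\vartheta)$ are then independent. For close $B$, the polynomial $f_B$ is nonzero of degree less than $e_b$, so $F_B(\vartheta)\ne0$.

The $e_b$ are distinct primes, each at least $e$. So the monomials in $\bar\vartheta_1,\dots,\bar\vartheta_m$ of degree less than $e$ are independent over $\mathbb F_p$. If $\nu(B)<we$, then $p^{-\nu(B)}F_B$ reduces to a nonzero polynomial of degree less than $e$, and so $F_B(\vartheta)\ne0$. It remains to prove $\nu(B)<we$ for all other $B$ outside the prescribed family.

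*Intermediate sets.* By Proposition 6.1, all exponents of $A(0)_B$ are less than $a$, and their sum is less than $we$. This sum bounds $\nu(B)$.

*Distant sets.* Let $M(z)=A(z)_B$. The vectors $\partial_bA(0)$ reduce to a basis of $T$, so they generate the common kernel of the $\nabla_{B_l}$ in $W$. Part 2 of Theorem 7.1 therefore says the following. For all primitive kernel vectors $h,v$ of $M(0)$ modulo $p^a$, there is a $b$ with
$$h\,(\partial_bM)\,v\not\equiv0\pmod{p^a}.\tag{6}$$
The same holds at every $z\in p^a\mathbb Z_p^m$.

Suppose that at such a $z$ exactly $i\ge1$ exponents of $M(z)$ exceed $q$, where $q\ge a$. We claim that at some such point at most $i-1$ exponents exceed $4q$. If $z$ itself does not work, change bases so that $M(z)=\operatorname{diag}(M_1,M_2)$, where $p^qM_1^{-1}$ is integral and $M_2\equiv0\bmod p^{4q}$. Apply (6) to the last basis vectors, and increase $z_b$ by $p^{2q+1}$.

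The exponents of the first block do not change, and the off-diagonal blocks can be cleared by integral operations. The Schur complement is congruent to $M_2+p^{2q+1}(\partial_bM)_{22}$ modulo $p^{3q+2}$. By (6), its last entry has valuation at most $3q$. This proves the claim.

Start from $z=0$ and $q=a$. After at most $m$ rounds, all exponents are at most $4^ma$. The exponents less than $a$ have not changed, and they sum to at most $2n$. Hence
$$\nu(B)\le2n+m4^ma\le Cn<we.\qquad∎$$

*Proof of Theorem 8.1.* Choose $D_1,\dots,D_m,B_1,\dots,B_k$ independently and uniformly. With probability $1-o(1)$ they are distinct, and $|D_b\setminus D_{b'}|\ge n/5$ for $b\ne b'$. By Lemmas 8.2 and 8.3, with probability $1-O(1/p)$ they are exactly the nonbases of a matrix over a finite extension of $\mathbb Q_p$, and their gradients are independent.

By the implicit function theorem, a small perturbation makes any chosen ones among these minors nonzero and keeps the rest zero. All other minors stay nonzero. By the Nullstellensatz, each resulting zero pattern also occurs over $\overline{\mathbb Q}$. So every subfamily is realizable.

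A uniform $d'$-subset of a uniform $d$-subset is uniform. So the failure probability has limit superior $O(1/p)$, uniformly in $d'$. This probability does not depend on $p$, and $p$ was an arbitrary large prime. ∎

**Corollary 8.4.** *Part 2 of Conjecture 1.2 is true, and parts 1 and 3 are false. The number of matroids on $[n]$ representable over $\overline{\mathbb Q}$ is at least*
$$(\iota-o(1))\binom Nd=2^{\,n-O(\log n)}\binom N{d-1}.$$

*Proof.* A matroid of rank $r$ is determined by its nonbases, so at most $\binom N{d-1}$ of them have exactly $d-1$ nonbases. By Theorem 8.1, at least $(1-o(1))\binom N{d-1}$ of these are representable. This is part 2.

Taking $d'=d$ in each of the $\iota$ ranks gives the lower bound, which contradicts part 3. The matroids described in part 1 then form a fraction $O(d/N)$ of all representable matroids. ∎

**Remark 8.5.** We do not prove a matching upper bound, and we do not conjecture that $\iota\binom Nd$ is the correct count. The choice of characteristic acts as one more parameter, which suggests that a random family of $d+1$ sets is representable over some finite field. Our method does not reach that case.
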